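# Force–velocity relation and condensation of filaments pushing against a barrier, beyond mean field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ aligned filaments polymerizing against a loaded barrier, in the model of Tsekouras, Lacoste, Mallick and Joanny. Without any closure assumption, we prove two-sided bounds on the velocity and deduce a closed force–velocity law. When the load factor $\gamma$ exceeds $1/2$, its relative error vanishes at large $N$ uniformly in the force, including at the approach to stalling and beyond. For $\gamma\le 1/2$ the same holds outside a force window of width $O(1)$, inside which the bounds agree within a factor $3/4$. Condensation and apparent stalling occur at the force $(k_BT/d)[\min(1/\gamma,2)\ln N+O(1)]$, so the rate-limiting mechanism changes at $\gamma=1/2$. We also show that the mean-field density profile is incorrect in the transition region, even as $N\to\infty$.

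## 1. Introduction

Growing actin filaments and microtubules convert the free energy of polymerization into mechanical work [1, 2]. In cells they usually act in groups, which has motivated stochastic models of parallel filaments pushing on a common barrier [3, 4]. The stall force of these models is well understood. Without hydrolysis or lateral interactions it is $N$ times that of one filament [4–6], while hydrolysis can break this additivity [7].

Much less is known about the velocity. For aligned filaments, Tsekouras, Lacoste, Mallick and Joanny [8] solved the case $N=2$ and treated larger $N$ in mean field. They found that the filaments condense at the barrier under load. For load factor $\gamma=1$, they obtained an apparent stall force growing as $\ln N$. Their theory involves the probability $q$ that exactly one filament touches the barrier, which they measured in simulations or estimated near stalling.

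Other analytical treatments of discrete bundles are also approximate. They include the one-layer approximation [9], which retains a single polymerization cycle [5], and the closures used for staggered bundles [4, 10, 11]. Exact solutions for arbitrary $N$ exist when the filaments and the barrier diffuse continuously [12, 13], but that limit discards the finite monomer size responsible for the logarithmic law. To our knowledge, no force–velocity relation with a controlled error is available for the model of [8] at large $N$.

In this work we derive one. Let $V_0$ be the free growth velocity, $r<1$ the ratio of the free off- and on-rates, and $f$ the dimensionless force. We compare the velocity $V$ with

$$V_*=V_0\,\frac{1-r^Ne^{f}}{1+\Lambda_1+\Lambda_2},\qquad \Lambda_1=\frac{e^{\gamma f}}{N},\qquad \Lambda_2=\frac{r\,e^{f}}{(1-r)N^2}.\tag{1}$$

For $\gamma>1/2$ we prove that $V/V_*\to1$ uniformly in $f$, with an error $O(1/N)$ when $\gamma=1$. For $\gamma\le1/2$ we prove the same limit whenever $|f-2\ln N|\to\infty$. In the remaining window we obtain only $3/4-o(1)\le V/V_*\le1+o(1)$. The term $\Lambda_2$ is missed by the estimate of $q$ in [8], and it controls stalling when $\gamma<1/2$.

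The proofs use two standard tools: monotone coupling [14], and the random-path method for electrical networks [15]. We first define the model and derive bounds valid for every $N$. We then obtain the force–velocity relation, the condensation transition and the approach to stalling. Moment estimates are collected in two appendices.

## 2. Model

The filament tips are at $y=(y_1,\dots,y_N)\in\mathbb Z^N$, with $N\ge2$ and lengths measured in units of the monomer size $d$. The filaments are long enough for the nucleating wall to play no role. The barrier is at $M=\max_jy_j$ and carries a force $F>0$, and we set $f=Fd/k_BT$.

A filament grows at rate $U$ if it touches the barrier, and at rate $U_0$ otherwise. It shrinks at rate $W$ if it is the only one touching the barrier, and at rate $W_0$ otherwise. As in [8],

$$U=U_0e^{-\gamma f},\qquad W=W_0e^{(1-\gamma)f}.\tag{2}$$

We assume $0\le\gamma\le1$ and $0<W_0<U_0$, and write

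$$r=\frac{W_0}{U_0},\qquad V_0=U_0-W_0,\qquad n=N(1-r),\qquad \beta=\frac{W}{U_0},$$

$$f_s=N\ln\frac1r,\qquad A=f_s-f,\qquad \sigma=1-e^{-A}.$$

The distances $x_j=M-y_j$ form a Markov chain with a unique stationary law $P$ (Appendix A). We write $P(y)$ for $P(x(y))$ and $\langle\cdot\rangle$ for stationary averages. Let $k$ be the number of filaments in contact and $N_i$ the mean number at distance $i$. Thus $N_0=\langle k\rangle$, and $q=P(k=1)$. The mean barrier velocity is $V$. The letter $C$ denotes constants that depend only on $r$.

## 3. Theory

### 3.1 Sign of the stationary currents

A *step* $s=(z,j)$ is the addition $z\to z+\mathbf e_j$ of one monomer. Steps differing by a multiple of $\mathbf 1=(1,\dots,1)$ are identified. The forward and backward rates $(R,\bar R)$ of a step are $(U,W)$ if $z_j=M(z)$, and $(U_0,W_0)$ otherwise. Its stationary current is

$$J(s)=P(z)R(s)-P(z+\mathbf e_j)\bar R(s).$$

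Suppose that $\varphi$ has bounded increments $\nabla\varphi(s)=\varphi(z+\mathbf e_j)-\varphi(z)$ and that $\varphi(y+\mathbf 1)=\varphi(y)+p$. Then $\varphi-pM$ depends only on $x$ and has zero mean rate of change, so

$$\sum_sJ(s)\,\nabla\varphi(s)=pV.\tag{3}$$

The choices $\varphi=M$ and $\varphi=\sum_jy_j-M$ give

$$V=UN_0-Wq,\qquad (N-1)V=NV_0-U_0N_0+W_0q.\tag{4}$$

Adding these equations shows that $V\le V_0$. The second can be rewritten as

$$N_0=n\left(1-\frac V{V_0}\right)+\frac V{U_0}+rq.\tag{5}$$

To go further, we show that **every current $J(s)$ is zero or has the sign of $\sigma$.**

First, the dynamics on $\mathbb Z^N$ obeys detailed balance with respect to the non-normalizable weight

$$\pi(y)=r^{-\sum_jy_j}e^{-fM}=r^{\sum_jx_j}e^{AM}.$$

With $H=P/\pi$, we therefore have

$$J(s)=\pi(z)R(s)\,[H(z)-H(z+\mathbf e_j)],\qquad H(y+\mathbf 1)=e^{-A}H(y).\tag{6}$$

Second, the dynamics preserves the coordinatewise order. Let $y\le y'$ and $y_j=y'_j$. If filament $j$ is in contact in $y'$, it is in contact in $y$. If it is alone in contact in $y'$, it is alone in contact in $y$. Since $U\le U_0$ and $W\ge W_0$, it grows no faster and shrinks no slower in $y$ than in $y'$. Two copies that make identical moves at the largest possible rate thus stay ordered.

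Now start the chain $x$ from $P_0(x)=Z^{-1}r^{\sum_jx_j}$. Translation invariance and detailed balance give, at time $T$,

$$\frac{P_T(y)}{\pi(y)}=Z^{-1}\,\mathbb E\big[e^{-AM(T)}\,\big|\,y(0)=y\big].$$

By order preservation, the right-hand side is nonincreasing in $y$ for $A>0$ and nondecreasing for $A<0$. Letting $T\to\infty$ shows that $H/\sigma$ is nonincreasing, which proves the claim.

For $A=0$, $H$ is constant and $V=0$. For $A\ne0$, $H$ is not constant, so some current is nonzero. Since $\sum_sJ(s)=NV$, we then have $V/\sigma>0$. In the rest of this section $A\neq0$.

### 3.2 An exact series decomposition

Define the *rank* $i$ and the *width* $t\ge i$ of a step $(z,j)$ by

$$i=1+\#\{l:z_l>z_j\},\qquad t=\#\{l:z_l\ge z_j\}.$$

The $i$-th largest coordinate increases precisely in steps of rank $i$. By (3), these steps carry total current $V$. The weights $J(s)/V\ge0$ thus define a probability distribution $\mathsf P_i$ on them, with expectation $\mathsf E_i$.

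We claim that **the width increases stochastically with the rank**:

$$\mathsf P_{i+1}(t\ge\tau)\ \ge\ \mathsf P_i(t\ge\tau)\qquad\text{for all }\tau.\tag{7}$$

This is trivial for $\tau\le i$. For $\tau>i$, set $K_m=\#\{l:y_l\ge m\}$ and

$$\varphi(y)=\sum_m 1\{K_{m+1}=i,\ K_m\ge\tau\}.$$

This function is translation invariant and takes the values 0 and 1. A step from height $m$ to $m+1$ increases $K_{m+1}$ by one and changes no other $K$. If its width is at least $\tau$, it changes term $m$ of the sum by $+1$ when its rank is $i$, and by $-1$ when its rank is $i+1$. Otherwise that term is unchanged. Term $m+1$ can only increase. Equation (3) with $p=0$, divided by $V$, now gives (7).

Next we join $y$ to $y+\mathbf 1$ by a random path. We add one monomer to each filament in order of decreasing initial length, breaking ties uniformly at random. The $i$-th step of this path has rank $i$.

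Conversely, a step $s=(z,j)$ can occur from only one starting point $y(s)$, obtained by shortening by one monomer each of the $i-1$ filaments above $z_j$. Let $\omega(s)$ be the probability that the path from $y(s)$ uses $s$.

We telescope $\sigma H(y)=H(y)-H(y+\mathbf 1)$ along the path, use (6), and average over paths. For $i=1$ we have $\pi(z)R(s)=\pi(y)U$. For $i\ge2$,

$$\pi(z)R(s)=\pi(y)\,r^{1-i}e^{-f}U_0=\frac{\pi(y)\,U}{\beta r^{i-2}}.$$

The result is

$$\sigma U\,P(y)=\sum_{s:\,y(s)=y}J(s)\,\omega(s)\times\begin{cases}1,&i=1,\\ \beta r^{i-2},&i\ge2.\end{cases}\tag{8}$$

The sum over the successive steps of one layer resembles the approximation of [9], but (8) holds exactly for every configuration.

From now on, $k$ inside $\mathsf E_i$ means the number of contacts in $y(s)$. For rank 1, $k=t$ and $\omega=1/t$. Set $Y=\sigma U/V>0$. Summing (8) over $x$, with weight 1 and then with weight $k$, gives

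$$Y=\mathsf E_1[1/t]+\beta B_0,\qquad YN_0=1+\beta B_1,\tag{9}$$

where

$$B_0=\sum_{i=2}^Nr^{i-2}\,\mathsf E_i[\omega],\qquad B_1=\sum_{i=2}^Nr^{i-2}\,\mathsf E_i[k\omega].$$

### 3.3 Lower bounds on the velocity

Steps of rank $i\ge2$ are of two kinds.

*Front steps* have $M(z)=z_j+1$. For these, $k=t$ and $\omega=(i-1)!\,(t-i)!/t!$. When $i\ge3$,

$$k\omega=\binom{t-1}{i-1}^{-1}\le\frac{(i-1)(i-2)}{(t-1)(t-2)}\le\frac{i(i-1)}{t(t-1)}.\tag{10}$$

*Rear steps* have $M(z)\ge z_j+2$. The contacts of $y(s)$ are then among the $i-1$ higher filaments, and $j$ is one of $t-i+1$ tied candidates. Hence

$$k\le i-1,\qquad \omega\le\frac1{t-i+1}\le\frac it.\tag{11}$$

For rank 2, both kinds satisfy $k\omega=1/(t-1)$ and $\omega\ge1/[t(t-1)]$.

Define

$$h=\mathsf E_2\Big[\frac1t\Big],\qquad h_2=\mathsf E_2\Big[\frac1{t(t-1)}\Big],\qquad c=\sum_{i\ge2}i(i-1)r^{i-2}=\frac2{(1-r)^3}.$$

Jensen's inequality gives $h^2\le h_2\le B_0$, and (7) gives $h\le\mathsf E_1[1/t]$. By (9),

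$$Y\ge h(1+\beta h),\qquad Y\ge\beta B_0.\tag{12}$$

Every step of rank $i\ge2$ satisfies $k\omega\le i(i-1)/t$. By (7), $B_1\le ch\le cY$, and (9) yields a first bound:

$$\frac V\sigma\ \ge\ U\,(N_0-c\beta).\tag{13}$$

Large $\beta$ requires a finer estimate. Fix an integer $I\ge1$ and let $\varepsilon=\sum_{i\ge I+2}i(i-1)r^{i-2}$. Using (7), (10) and (11), we split $B_1$ into four parts:

- Rank 2 contributes $h+h_2$.
- Front steps of rank at least 3 contribute at most $(c-2)h_2$.
- Rear steps of rank $3\le i\le I+1$ have $k\le I$ and contribute at most $IB_0$.
- The remaining rear steps contribute at most $\varepsilon h$.

Thus $B_1\le(1+\varepsilon)h+(c+I)B_0$. With $\kappa=(N_0-c-I)/(1+\varepsilon)$, equations (9) and (12) give $Y\kappa\le1+\beta h$. The first inequality in (12) then forces $h\kappa\le1$. Therefore

$$\frac V\sigma\ \ge\ \frac{U\kappa}{1+\beta/\kappa}\qquad\text{whenever }\kappa>0.\tag{14}$$

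### 3.4 Upper bound on the velocity

We evaluate $V$ as the total current of rank 2. Such a step starts from a configuration with a single leading filament. Choosing the origin suitably, write this configuration as $(g,\eta)$. Here the leader is at $g\ge1$, and the other $N-1$ coordinates satisfy $\max_l\eta_l=0$.

At fixed $g$, the weight $\pi$ makes the $-\eta_l$ independent geometric variables, of law $(1-r)r^m$, conditioned on at least one of them vanishing. Let $\zeta$ denote $N-2$ such coordinates without conditioning, and let $Z_g=\sum_\eta\pi(g,\eta)$. Since $H$ is symmetric under permutations, the rank-2 current for a given leader and a given $g$ is

$$U_0Z_g\,n'\;\mathbb E\,[H(g,0,\zeta)-H(g,1,\zeta)],\qquad n'=\frac{(N-1)(1-r)}{1-r^{N-1}}.$$

We can construct $\zeta$ from $\eta$ by deleting the first zero and adding 1 to every coordinate before it. The lack of memory of the geometric law shows that $\zeta$ has the required distribution. Up to a permutation,

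$$\eta\le(0,\zeta),\qquad (1,\zeta)\le\eta+\mathbf 1.$$

As $n'$ is the mean number of zeros of $\eta$, this also shows that $n'\le n+1$. Since $H/\sigma$ is nonincreasing,

$$\frac{H(g,0,\zeta)-H(g,1,\zeta)}\sigma\le\frac{H(g,\eta)-H(g,\eta+\mathbf 1)}\sigma .$$

By (6) and detailed balance,

$$\pi(g,\eta)H(g,\eta+\mathbf 1)=\frac UWe^{-A}P(g-1,\eta)=r^{N-1}P(g-1,\eta).$$

We now sum over $g$, $\eta$ and the choice of leader. The terms $P(g,\eta)$ add up to $q$. The terms $P(g-1,\eta)$ count each configuration once per contact, so they add up to $N_0$. Hence $V/\sigma\le U_0n'(q-r^{N-1}N_0)/\sigma$. From (4),

$$W(q-r^{N-1}N_0)=\sigma UN_0-V,\tag{15}$$

and we conclude that

$$\frac V\sigma\ \le\ \frac{UN_0}{1+\beta/n'}.\tag{16}$$

For $N=2$, $\zeta$ is empty and (16) is an equality. Together with (4) it gives $V=2(UU_0-WW_0)/(U+W+U_0+W_0)$, in agreement with the exact solution in [8].

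## 4. Results

### 4.1 The force–velocity relation

Let $\Lambda=\Lambda_1+\Lambda_2$. **Our main result is that for $N\ge C$, every $\gamma\in[0,1]$ and every positive $f\ne f_s$,**

$$1-\Delta-C\,\frac{\ln N}N\ \le\ \frac V{V_*}\ \le\ 1+\frac CN,\qquad \Delta=\min\left\{\frac14,\ \sqrt{\Lambda_2},\ \frac{\Lambda_2}{\Lambda(1+\Lambda)}\right\}.\tag{17}$$

At $f=f_s$, both $V$ and $V_*$ vanish. The constants do not depend on $\gamma$, so (17) also covers a force-dependent load factor.

To prove (17), set $w=V/(\sigma V_0)>0$. We have

$$\frac V{V_*}=w(1+\Lambda),\qquad \Lambda_1=\frac{V_0}{nU},\qquad \Lambda_2=\frac{\beta\Lambda_1}n.$$

Equation (5) implies

$$n(1-w)\le N_0\le n(1-\sigma w)+1.\tag{18}$$

For $\sigma<0$, the left inequality holds because (4) then gives $N_0\ge n$. Inserting (18) into (13) and (16), we obtain for every $N\ge2$

$$w\,(1+\Lambda_1)\ge1-\frac{c\beta}n,\qquad w\left(\sigma+\Lambda_1+\frac n{n+1}\Lambda_2\right)\le1+\frac1n.\tag{19}$$

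Since $1-\sigma=Nnr^{N-1}\Lambda_2$, the second inequality proves the upper bound in (17).

For the lower bound, take $I=\lceil2\ln N/\ln(1/r)\rceil$ in (14). Then $\kappa\ge n(1-\delta-w)$, where

$$\delta=\frac{c+I+N\varepsilon}n=O\Big(\frac{\ln N}N\Big).$$

Put $\tilde w=w/(1-\delta)^2$ and $\rho=\tilde w(1+\Lambda)$. It suffices to show that $1-\rho\le\Delta$, so we may assume $\rho<1$. Then $\tilde w<1$ and $\kappa\ge n(1-\delta)(1-\tilde w)>0$, and (14) gives

$$\frac1{\tilde w}\le\frac{\Lambda_1}{1-\tilde w}+\frac{\Lambda_2}{(1-\tilde w)^2},\qquad\text{that is,}\qquad(1-\tilde w)(1-\rho)\le\tilde w^2\Lambda_2.\tag{20}$$

The three terms of $\Delta$ follow in turn:

- From $\tilde w\Lambda_2\le\rho-\tilde w$, we get $1-\rho\le\tilde w(1-\tilde w)\le1/4$.
- From $1-\tilde w\ge1-\rho$, we get $1-\rho\le\sqrt{\Lambda_2}$.
- From $\tilde w<1/(1+\Lambda)$, we get $1-\rho\le\Lambda_2/[\Lambda(1+\Lambda)]$.

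This completes the proof of (17).

For $\gamma>1/2$ we have $\Lambda_2=\frac r{1-r}N^{1/\gamma-2}\Lambda_1^{1/\gamma}$ and $\Lambda_1^{1/\gamma-1}\le1+\Lambda_1$, so $\Delta\le CN^{1/\gamma-2}$. For $\gamma=1$ we have $\beta=r$, and (19) removes the logarithm from (17). Thus, at fixed $\gamma$,

$$\sup_f\left|\frac V{V_*}-1\right|=O\big(N^{-(2-1/\gamma)}\big)\qquad\text{for }\ \tfrac12<\gamma\le1.\tag{21}$$

For any $\gamma$, we have $\Delta\le\min(\sqrt{\Lambda_2},1/\Lambda_2)\le Ce^{-|f-2\ln N|/2}$. This gives the statements made in the Introduction for $\gamma\le1/2$.

The new term in (1) has a simple interpretation. A condensed bundle pushes the barrier forward at a rate of about $nU$. The advance is then either undone, at rate $W$, or secured by a second filament, at a rate of about $nU_0$. The term $\Lambda_1$ measures the wait for one attempt, and $\Lambda_2$ measures the time lost in failed attempts.

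### 4.2 Condensation and the density profile

For $f\le f_s$, equation (5) gives

$$0\le N_0-n\left(1-V/V_0\right)\le1.\tag{22}$$

The coincidence of condensation and slowing down, found approximately in [8], therefore holds to within one filament for every $N$ and $\gamma$.

The steps that bring a filament from distance $i+1$ to distance $i$ carry total current $U_0N_{i+1}-W_0N_i$ for $i\ge1$, and $U_0N_1-W_0(N_0-q)$ for $i=0$. For $f\le f_s$ these currents are nonnegative, so $N_i\ge r^i(N_0-q)$. With (22) and normalization, this gives

$$\sum_{i\ge0}\left|\frac{N_i}N-(1-r)r^i\right|\le2\left(\frac V{V_0}+\frac1n\right).\tag{23}$$

Deep in the condensed regime, the profile is thus exponential, as predicted in [8].

The transition region behaves differently. Take $\gamma=1$ and $u=Ne^{-f}$. At fixed $u$ and large $N$, the mean-field profile of [8] is geometric with ratio $(r+u)/(1+u)$. Its contact fraction $(1-r)/(1+u)$ is correct by (21) and (22), and its mean distance to the barrier is $(r+u)/(1-r)$. In Appendix B we prove that the true mean distance is

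$$\langle x_1\rangle=\left[\frac{r+u}{1-r}-\frac{u^2}{2(1+u)}\right](1+o(1))\tag{24}$$

whenever $N\to\infty$ with $f-\frac23\ln N\to\infty$.

At fixed $u>0$ the second moment of $x_1$ stays bounded, so every limiting profile has the mean (24) and cannot be geometric. For large $u$, mean field overestimates the mean distance by the factor $2/(1+r)$. In that limit (24) becomes $(U_0+W_0)/[2(V_0-V)]$, which has the form found in the continuum model [13].

### 4.3 Velocity near the theoretical stall force

Section 3.1 shows that $V$ changes sign only at $f_s$, in agreement with [4–6, 8]. Because (17) controls the relative error, it also gives the slope there. For fixed $\gamma$, as $N\to\infty$ and $f-f_s\to0$,

$$\frac V{f_s-f}\sim\begin{cases}U_0\,n\,r^{N},&\gamma=1,\\ U_0\,n^2\,r^{N-1},&0\le\gamma<1.\end{cases}\tag{25}$$

The first line confirms the result obtained in [8] from the binomial estimate $q\simeq N_0r^{N-1}$. That estimate cannot be extended to $\gamma<1$. By (15) it would give $V\simeq\sigma UN_0$, which is too large by the exponentially large factor $1+\beta/n$. To leading order, the true slope is the same for all $\gamma<1$.

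### 4.4 The apparent stall force

Following [8, 16], fix $\alpha\in(0,1)$ and let $f_{app}$ be the infimum of the forces at which $V\le\alpha V_0$. The quantity $\Lambda$ increases with $f$, and $\sigma\to1$ wherever $\Lambda$ is bounded. The upper bound in (17) and the first form of (20) then show that, at $f=f_{app}$,

$$\Lambda_1+\Lambda_2-o(1)\ \le\ \frac{1-\alpha}\alpha\ \le\ \Lambda_1+\frac{\Lambda_2}{1-\alpha}+o(1).$$

At bounded $\Lambda$, we have $\Lambda_2\to0$ if $\gamma>1/2$, and $\Lambda_1\to0$ if $\gamma<1/2$. Consequently

$$f_{app}=\begin{cases}\dfrac1\gamma\ln\dfrac{(1-\alpha)N}\alpha+o(1),&\gamma>1/2,\\[3mm] 2\ln N+O(1),&\gamma=1/2,\\[2mm] \ln\dfrac{(1-r)(1-\alpha)N^2}{r\alpha}-\vartheta+o(1),&\gamma<1/2,\end{cases}\tag{26}$$

with $0\le\vartheta\le-\ln(1-\alpha)$. For the threshold $\alpha=2.5\%$ used in [8], the undetermined term $\vartheta$ is below $0.026$.

At $\gamma=1$, (26) proves the logarithmic law of [8]. As $\gamma$ decreases, the coefficient of $\ln N$ grows as $1/\gamma$ until $\gamma=1/2$ and then stays at 2. By (22), condensation follows the same law.

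The explicit bounds (19) are already useful at moderate $N$. Take the parameters of [8]: $N=100$, $\gamma=1$, $U_0=2.784\,\mathrm s^{-1}$, $W_0=1.4\,\mathrm s^{-1}$ and $\alpha=2.5\%$. Then $8.08\le f_{app}\le8.28$. With $d=2.7$ nm and $k_BT=4.14$ pN nm, this is 12.4–12.7 pN, consistent with the values of about 12.5 and 12.7 pN quoted there. For any other $\gamma\in[0,1]$, the apparent stall force stays below 20 pN, whereas the theoretical stall force is about 105 pN.

### 4.5 Relation to experimental work

As reviewed in [11], measured velocities of actin and tubulin bundles are described well by staggered models and lie far above the predictions for aligned filaments. Our upper bound limits how much of this difference a fitted load factor could absorb. For any $\gamma(f)\in[0,1]$, an aligned bundle needs at least of order $e^{f/2}$ filaments to keep a fixed fraction of its free velocity at force $f$. A bundle that does better must rely on something absent from the model, such as staggering, flexibility or lateral interactions.

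## 5. Conclusion

We have obtained the force–velocity relation of a large aligned bundle with a controlled relative error and no input from simulations. For $\gamma=1$, this establishes the mean-field velocity and the logarithmic apparent stall force of [8], and corrects the density profile. For $\gamma<1$, the need for a second filament to secure each advance controls the velocity near the theoretical stall force. For $\gamma<1/2$ it also sets the condensation threshold, at $f\simeq2\ln N$.

We have not determined the exact limiting velocity for $\gamma\le1/2$ inside the window $f=2\ln N+O(1)$, nor the full density profile in the transition region. It would also be natural to apply the method to staggered bundles, since the sign property of the currents rests only on detailed balance and order preservation.

## Appendix A. Existence of the steady state

Let $L$ be the generator of $x$, which is irreducible and has bounded rates. We use the Foster–Lyapunov criterion [17] in the following form. Suppose that $\Psi,G\ge0$ and $L\Psi\le b-G$ for a constant $b$. Then any stationary law satisfies $\langle G\rangle\le b$. If $G$ also has finite sublevel sets, the chain is positive recurrent.

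We also use that $\langle L\varphi\rangle=0$ whenever the absolute increments of $\varphi$ have finite stationary mean. This follows by truncating $\varphi$ and applying dominated convergence.

Set $S=\sum_jx_j$, $Q=\sum_jx_j^2$ and $\chi=1\{k=1\}$. Moves that leave the barrier fixed have total rate $T_1=U_0(N-k)+W_0(N-\chi)$, and change one $x_j$ by $\pm1$. Barrier moves have total rate $T_2=Uk+W\chi$, and shift $N-1$ of the $x_j$ together by $\pm1$. Hence

$$LQ=2S\,(-V_0+Uk-W\chi)+T_1+(N-1)T_2,\tag{A.1}$$

$$LS^2=2S\,[-NV_0+U_0k-W_0\chi+(N-1)(Uk-W\chi)]+T_1+(N-1)^2T_2.\tag{A.2}$$

Let $\lambda=U_0-U+W-W_0$, which is positive for $f>0$. Up to terms bounded in $x$,

$$L(NQ-S^2)=-2S\,[(U_0-U)k+(W-W_0)\chi]\le-2\lambda S\chi,$$

$$L[S(1-\chi)]\le-2US(1-\chi)+(W+NU_0)S\chi.$$

The nonnegative function $\Psi=NQ-S^2+\lambda S(1-\chi)/(W+NU_0)$ therefore satisfies $L\Psi\le b-b'S$ for some $b,b'>0$. The chain is positive recurrent, and $\langle S\rangle<\infty$.

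## Appendix B. Mean distance to the barrier for $\gamma=1$

Let $D=U_0+(N-1)U$. By (A.1) and (A.2), the terms in $Sk$ cancel in $D\,LQ-U\,LS^2$. Averaging this combination gives the exact relation

$$2(1-e^{-f})\,[V_0\langle S\rangle+W_0\langle S\chi\rangle]=[1+(N-2)e^{-f}]\langle T_1\rangle+(N-1)\langle T_2\rangle.\tag{B.1}$$

From (4),

$$\langle T_1\rangle=2NW_0+(N-1)V-2W_0q,\qquad\langle T_2\rangle=V+2W_0q.$$

Equations (9) and (15) give $q=r^{N-1}N_0+B_1V/U_0$, where the last term is absent at $f=f_s$. Since $0\le B_1\le cY$,

$$q\le Nr^{N-1}+c\,e^{-f}.\tag{B.2}$$

It remains to bound $\langle S\chi\rangle$. Set

$$\theta=\frac{U_0-U}D,\qquad \Phi=\theta M+\frac UD\sum_jy_j,\qquad \xi_j=\Phi-y_j=x_j-\frac{US}D.$$

The drift of $\Phi$ is $(1-\theta)V_0-\theta W_0\chi$. When $\xi_1>0$, filament 1 is not in contact and has drift $V_0$, so $L\xi_1\le-\theta V_0$.

The jumps of $\xi_1$ come from three sources:

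- moves of filament 1, of size at most 1;
- other moves that leave the barrier fixed, of size $U/D\le1/N$;
- other barrier moves, of size $U_0/D\le1$ and total rate at most $NU+W_0$.

Each source contributes at most $U_0+W_0$ to the sum of rates times squared jumps. With $\xi_+=\max(\xi_1,0)$, Taylor's formula gives

$$L\xi_+^3\le-3\theta V_0\,\xi_+^2+9(U_0+W_0)(\xi_++1)\le V_0\left(\frac C\theta-\theta\,\xi_+^2\right).$$

Hence $\langle\xi_+^2\rangle\le C\theta^{-2}$. The average of the $\xi_j$ is $\theta S/N$, so by symmetry $\langle(S/N)^2\rangle\le C\theta^{-4}$. The same bound holds for $\langle x_1^2\rangle$, because $x_1\le\xi_++S/N$.

Now let $N\to\infty$ with $f-\frac23\ln N\to\infty$. Then $1/\theta\sim1+u$, and (B.2) gives $(1+u)\sqrt q\to0$. By the Cauchy–Schwarz inequality,

$$\langle S\chi\rangle/N\le C(1+u)^2\sqrt q=o(1+u).$$

Dividing (B.1) by $N$, we find

$$2V_0\langle x_1\rangle=(1+u)(2W_0+V)+V+o(1+u).$$

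Finally, (21) gives $V=V_0u/(1+u)+O(1/N)$, and substitution yields (24).

## References

1. T. L. Hill and M. W. Kirschner. Subunit treadmilling of microtubules or actin in the presence of cellular barriers. *Proc. Natl. Acad. Sci. USA* 79:490, 1982.
2. C. S. Peskin, G. M. Odell and G. F. Oster. Cellular motions and thermal fluctuations: the Brownian ratchet. *Biophys. J.* 65:316, 1993.
3. A. Mogilner and G. Oster. The polymerization ratchet model explains the force-velocity relation for growing microtubules. *Eur. Biophys. J.* 28:235, 1999.
4. G. S. van Doorn, C. Tanase, B. M. Mulder and M. Dogterom. On the stall force for growing microtubules. *Eur. Biophys. J.* 29:2, 2000.
5. J. Krawczyk and J. Kierfeld. Stall force of polymerizing microtubules and filament bundles. *Europhys. Lett.* 93:28006, 2011.
6. T. Bameta et al. Sufficient conditions for the additivity of stall forces generated by multiple filaments or motors. arXiv:1503.06529.
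7. D. Das, D. Das and R. Padinhateeri. Collective force generated by multiple biofilaments can exceed the sum of forces due to individual ones. arXiv:1309.5778.
8. K. Tsekouras, D. Lacoste, K. Mallick and J.-F. Joanny. Condensation of actin filaments pushing against a barrier. *New J. Phys.* 13:103032, 2011; arXiv:1101.1180.
9. E. B. Stukalin and A. B. Kolomeisky. Simple growth models of rigid multifilament biopolymers. *J. Chem. Phys.* 121:1097, 2004.
10. D. Démoulin, M.-F. Carlier, J. Bibette and J. Baudry. Power transduction of actin filaments ratcheting in vitro against a load. *Proc. Natl. Acad. Sci. USA* 111:17845, 2014.
11. A. Perilli, C. Pierleoni, G. Ciccotti and J.-P. Ryckaert. On the force–velocity relationship of a bundle of rigid living filaments. arXiv:1708.07027; *J. Chem. Phys.* 148:095101, 2018.
12. J. Valiyakath and M. Gopalakrishnan. Polymerisation force of a rigid filament bundle: diffusive interaction leads to sublinear force-number scaling. *Sci. Rep.* 8:2526, 2018.
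13. A. J. Wood, R. A. Blythe and M. R. Evans. Solvable model of a many-filament Brownian ratchet. arXiv:1907.00609.
14. T. M. Liggett. *Interacting Particle Systems*. Springer, 1985.
15. R. Lyons and Y. Peres. *Probability on Trees and Networks*. Cambridge University Press, 2016.
16. T. E. Schaus and G. G. Borisy. Performance of a population of independent filaments in lamellipodial protrusion. *Biophys. J.* 95:1393, 2008.
17. S. P. Meyn and R. L. Tweedie. Stability of Markovian processes III: Foster–Lyapunov criteria for continuous-time processes. *Adv. Appl. Probab.* 25:518, 1993.
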